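\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assone}{Assumption 1}
\newtheorem*{asstwo}{Assumption 2}

\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\B}{\mathbf B}
\DeclareMathOperator{\dist}{dist}

\title{Attractors in Dynamics with Choice: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapitanski and \v Zivanovi\'c proved that finitely many condensing maps with a common bounded absorbing set generate a dynamics with choice that has a global compact attractor. We give a short, self-contained proof. The usual way to obtain compactness for condensing maps is to construct, by a diagonal process, a set of greatest measure of noncompactness in an auxiliary class. We replace this construction by the fact that a monotone function has a point of continuity. The product structure of the attractor and the theorem on restricted choice follow in a few lines.
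\end{abstract}

\section{Introduction}\label{intro}

Let $(X,d)$ be a nonempty complete metric space, and let $S_0,\dots,S_{N-1}$ be continuous maps $X\to X$ that send bounded sets to bounded sets. Suppose that at each moment of discrete time any one of these maps may be applied. A record of the choices is a string $w=w(0)w(1)\dots$ in the compact metric space $\Sigma=\{0,\dots,N-1\}^{\mathbb Z_{\ge0}}$, on which the shift $\sigma$ acts. Following \cite{KZ}, \emph{dynamics with choice} is the iteration of the continuous map
\[
\fS(x,w)=(S_{w(0)}(x),\,\sigma(w))
\]
on $\fX=X\times\Sigma$. The metric $\dist$ on $\fX$ is the sum of the metrics of the factors. For a finite word $v$ of length $n$ we write $S_v=S_{v(n-1)}\circ\dots\circ S_{v(0)}$, and $v.w$ is $v$ followed by $w$.

A set $M$ \emph{attracts} a set $A$ if $\sup_{y\in\fS^n(A)}\dist(y,M)\to0$ as $n\to\infty$. The \emph{global compact attractor} is the smallest compact set that attracts all bounded sets. Its existence rests on two hypotheses, one of dissipativity and one of compactness.

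\begin{assone}
Some closed bounded set $\B\subset X$ has the following property: for each bounded $A\subset X$, the inclusion $S_v(A)\subset\B$ holds for all sufficiently long words $v$.
\end{assone}

\begin{asstwo}
The maps $S_j$ are condensing for one and the same measure of noncompactness $\psi$ (see section~\ref{mnc}): $\psi(S_j(A))<\psi(A)$ whenever $A$ is bounded and $\psi(A)>0$.
\end{asstwo}

The main theorem of \cite{KZ} is the following.

\begin{theorem}\label{one}
Under Assumptions 1 and 2, the system $(\fX,\dist,\fS)$ has a global compact attractor $\fM$. Moreover:
\begin{enumerate}
\item[(1)] $\fS(\fM)=\fM$.
\item[(2)] The closed bounded sets $A$ with $A\subset\fS(A)$ have union $\fM$.
\item[(3)] $\fM$ is the largest of these sets, and so the largest closed bounded set with $\fS(A)=A$.
\item[(4)] For each $(x,w)\in\fM$ there are points $x_n\in X$ and symbols $s(n)$, $n\in\mathbb Z$, with $x_0=x$, $s(0)s(1)\ldots=w$, and $x_{n+1}=S_{s(n)}(x_n)$ for all $n$.
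\item[(5)] The bounded complete (two-sided) trajectories of $\fS$ have union $\fM$.
\end{enumerate}
\end{theorem}

\noindent The word ``bounded'' is not printed in assertion (3) in \cite{KZ}, but it has to be understood there; see section~\ref{ex}.

The same maps form an iterated function system. It acts on subsets of $X$ by the Hutchinson--Barnsley operators
\[
F(A)=S_0(A)\cup\dots\cup S_{N-1}(A),\qquad \bar F(A)=\overline{F(A)},
\]
and its attractor is defined as above, with $\bar F$ in place of $\fS$. The second theorem of \cite{KZ} relates the two systems.

\begin{theorem}\label{two}
Under the same assumptions, $(X,d,\bar F)$ has a global compact attractor $K$. It is the largest compact set with $\bar F(K)=K$, and $\fM=K\times\Sigma$.
\end{theorem}

The difficulty in both theorems is that Assumption 2 gives no rate. The numbers $\psi(F^n(\B))$ decrease strictly as long as they are positive, but this alone does not force their limit to be zero. The proofs known to us get around this by an extremal argument. One introduces a class of countable sets whose points are images under longer and longer compositions. A diagonal construction shows that $\psi$ attains its supremum on the class. One then pulls a maximizing set back by one step, checks that the result is still in the class, and concludes that the supremum is zero. This is the method of \cite[Lemma 10]{KZ}, which adapts \cite[Lemma 1.6.11]{AKPRS} and quotes the existence of the maximizer from \cite[Lemma 1.6.10]{AKPRS}. For a single condensing map the result and this method are older; see Massatt \cite{Massatt} and Hale \cite[Chapter 2]{Hale}, and also \v Seda \cite{Seda}. Attractors of condensing iterated function systems are surveyed in \cite[Section 7]{LSS}.

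The proof below has no auxiliary class, no maximizer, no diagonal construction and no selection of preimages. To show that a sequence $\fS^{n_k}(y_k)$ has a convergent subsequence, we look only at the orbits of the given points $y_k$, from the times $t\,n_k$ onward, where $t$ is a \emph{real} parameter. One time step is negligible compared with any change of $t$. So if the sequence were not relatively compact, the measure of noncompactness of these orbits would be a monotone function of $t$ with a jump at every point. That is the whole argument (Lemma~\ref{key}).

Choosing a parameter at which a monotone function behaves well is a familiar device in analysis, Struwe's monotonicity trick \cite{Struwe} being one instance. We have not seen it used for condensing maps. The passage from Lemma~\ref{key} to the attractor follows the standard pattern of \cite{Hale,Lad}. We write it out in full, so that no result on attractors or condensing maps is quoted.

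\medskip

The same proof covers \emph{restricted choice}, where the strings are confined to a subshift $\Lambda$, that is, a nonempty closed set with $\sigma(\Lambda)=\Lambda$. This gives the third theorem of \cite{KZ}.

\begin{theorem}\label{three}
Let Assumptions 1 and 2 hold, and let $\Lambda\subset\Sigma$ be a subshift.
\begin{enumerate}
\item[(1)] On $X\times\Lambda$ the map $\fS$ has a global compact attractor $\fM_\Lambda\subset\fM$. Assertions (1)--(5) of Theorem~\ref{one} hold for it within $X\times\Lambda$, and in (4) every tail $s(n)s(n+1)\dots$ lies in $\Lambda$.
\item[(2)] Its projection $K_\Lambda$ to $X$ is a compact subset of $K$, and there are compact sets $A_j$ with $K_\Lambda=\bigcup_jA_j=\bigcup_jS_j(A_j)$.
\item[(3)] If $\Lambda$ is sofic, only finitely many of the slices $\mathcal M(w)=\{x:(x,w)\in\fM_\Lambda\}$ are distinct. For other $\Lambda$ there may be infinitely many, so $\fM_\Lambda$ need not be a product.
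\end{enumerate}
\end{theorem}

\noindent{\bf The structure of the paper.} Section~\ref{mnc} records two immediate facts about measures of noncompactness. Theorems~\ref{one} and~\ref{two} are proved in section~\ref{dwc}, and Theorem~\ref{three} in section~\ref{rd}. Section~\ref{ex} contains two examples.

\section{Theory}

\subsection{Measures of noncompactness}\label{mnc}

By a measure of noncompactness we mean a function $\psi$ from the bounded subsets of $X$ to $[0,\infty)$ such that
\begin{itemize}
\item[(i)] $\psi(A)=0$ exactly when $A$ is relatively compact;
\item[(ii)] $\psi(A_1\cup A_2)=\max\{\psi(A_1),\psi(A_2)\}$.
\end{itemize}
By (ii), $\psi$ is monotone under inclusion. The definition in \cite{KZ} also asks that $\psi$ be Lipschitz for the Hausdorff distance. The proofs of Theorems~\ref{one}--\ref{three} do not need this.

Let $\pi:\fX\to X$ be the projection. Since $\Sigma$ is compact, a set $A\subset\fX$ is bounded, or relatively compact, exactly when $\pi(A)$ is. Hence $\Psi(A)=\psi(\pi(A))$ satisfies (i) and (ii) on $\fX$. For bounded sets $A,A'\subset\fX$ we have:
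\begin{itemize}
\item[(a)] \emph{If $A'\setminus A$ is finite, then $\Psi(A')\le\Psi(A)$.}
\item[(b)] \emph{If $\Psi(A)\le\Psi(\fS(A))$, then $A$ is relatively compact.}
\end{itemize}
Fact (a) follows from (i) and (ii). For (b), note that $\pi(\fS(A))\subset F(\pi(A))$. If $\Psi(A)>0$, then (ii) and Assumption 2 give
\[
\Psi(\fS(A))\le\max_j\psi\bigl(S_j(\pi(A))\bigr)<\Psi(A).
\]

\subsection{Dynamics with choice}\label{dwc}

\subsubsection{Compactness}

\begin{lemma}\label{key}
If $(y_k)$ is a bounded sequence in $\fX$ and $n_k\to\infty$, then $\fS^{n_k}(y_k)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
For real $t\in(0,1)$ put
\[
A_t=\{\fS^n(y_k)\,:\,k\ge1,\ n\ge t\,n_k\}.
\]
These sets contain the sequence in question and shrink as $t$ grows. They are bounded: for any $m$, only finitely many pairs $(k,n)$ satisfy $t\,n_k\le n<m$, so by Assumption 1 all but finitely many points of $A_t$ lie in $\B\times\Sigma$. Thus $t\mapsto\Psi(A_t)$ is a monotone real function. Let $s\in(0,1)$ be a point where it is continuous.

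Take $t\in(s,1)$. A point $\fS^n(y_k)$ with $n\ge t\,n_k$ belongs to $\fS(A_s)$ unless
\[
t\,n_k\le n<s\,n_k+1 .
\]
These inequalities force $n_k<1/(t-s)$, so they hold for only finitely many pairs $(k,n)$. By (a), $\Psi(A_t)\le\Psi(\fS(A_s))$. Letting $t\downarrow s$ gives $\Psi(A_s)\le\Psi(\fS(A_s))$. By (b), $A_s$ is relatively compact.
\end{proof}

\subsubsection{Proof of Theorem~\ref{one}}

Let $\fM$ be the set of all limits $\lim\fS^{n_k}(y_k)$ with $(y_k)$ bounded and $n_k\to\infty$. It is nonempty by Lemma~\ref{key}, and it lies in $\B\times\Sigma$ by Assumption~1.

\medskip
\noindent{\bf Step 1. $\fM$ attracts every bounded set $A$.}
Otherwise there are $y_k\in A$ and $n_k\to\infty$ such that $\fS^{n_k}(y_k)$ stays at a fixed positive distance from $\fM$. But by Lemma~\ref{key} a subsequence converges, and its limit is in $\fM$.

\medskip
\noindent{\bf Step 2. $\fS(\fM)=\fM$.}
Let $y=\lim\fS^{n_k}(y_k)\in\fM$. By continuity, $\fS(y)=\lim\fS^{n_k+1}(y_k)\in\fM$. By Lemma~\ref{key}, a subsequence of $\fS^{n_k-1}(y_k)$ converges to some $z\in\fM$, and $\fS(z)=y$.

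\medskip
\noindent{\bf Step 3. Every bounded $A$ with $A\subset\fS(A)$ lies in $\fM$.}
For every $k$, a point $y\in A$ can be written as $\fS^k(y_k)$ with $y_k\in A$. Hence $y\in\fM$.

\medskip
\noindent{\bf Step 4. $\fM$ is the global compact attractor.}
By Step 2 and (b), $\overline{\fM}$ is compact. So $\fS(\overline{\fM})$ is closed. It contains $\fM$, and therefore $\overline{\fM}$. Step 3 now gives $\overline{\fM}\subset\fM$, so $\fM$ is compact. Any compact set that attracts $\fM$ contains $\fM$, because $\fS^n(\fM)=\fM$ for all $n$. Together with Step 1, this proves the claim.

\medskip
\noindent{\bf Step 5. Assertions (1)--(5).}
Steps 2--4 give (1), (2) and (3). By Step~2, each point of $\fM$ is the term $(x_0,w_0)$ of a complete trajectory $(x_n,w_n)_{n\in\mathbb Z}$ in $\fM$. Setting $s(n)=w_n(0)$ gives (4). Conversely, the points of a bounded complete trajectory form a set to which Step 3 applies. This gives (5).
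\qed

\subsubsection{Proof of Theorem~\ref{two}}

For every $A\subset X$, the definition of $\fS$ gives
\begin{equation}\label{prod}
\fS(A\times\Sigma)=F(A)\times\Sigma .
\end{equation}
Put $K=\pi(\fM)$, a compact set. From $\fM=\fS(\fM)$ we get $K\subset F(K)$. By \eqref{prod}, Step 3 applies to $K\times\Sigma$, and so $\fM=K\times\Sigma$. Now \eqref{prod} gives $F(K)=K$, and hence $\bar F(K)=K$.

Let $A\subset X$ be bounded. Since $K\times\Sigma$ attracts $A\times\Sigma$, \eqref{prod} shows that $\sup_{x\in F^n(A)}d(x,K)\to0$. By continuity of the maps, $\bar F^n(A)\subset\overline{F^n(A)}$, so $K$ attracts $A$ under $\bar F$. Finally, a closed set that attracts an $\bar F$-invariant set contains it. Therefore $K$ lies in every compact set that attracts all bounded sets, and $K$ contains every compact invariant set.
\qed

\begin{remark}
The proof allows Assumption 2 to be weakened to the following: \emph{for each bounded $A\subset X$ with $\psi(A)>0$ there is $p\ge1$, which may depend on $A$, with $\psi(F^p(A))<\psi(A)$.} Fact (b) then holds under the hypothesis that $\Psi(A)\le\Psi(\fS^p(A))$ for all $p$. We used (b) twice. The set $\fM$ satisfies the new hypothesis by invariance. The set $A_s$ satisfies it because $t\,n_k\le n<s\,n_k+p$ still has only finitely many solutions.
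\end{remark}

\subsection{Dynamics with restricted choice}\label{rd}

We now prove Theorem~\ref{three}.

(1) The proofs of Lemma~\ref{key} and Theorem~\ref{one} use only that the space of strings is nonempty, compact and mapped into itself by $\sigma$. So they apply to $\Lambda$ unchanged. In Step 5 we have $s(n)s(n+1)\ldots=w_n\in\Lambda$. Step 3 for the full shift gives $\fM_\Lambda\subset\fM$.

(2) The set $K_\Lambda=\pi(\fM_\Lambda)$ is compact and lies in $\pi(\fM)=K$. Let $A_j$ be the projection of the compact (possibly empty) set $\{(x,w)\in\fM_\Lambda:w(0)=j\}$. Then $\bigcup_jA_j=K_\Lambda$ and $\bigcup_jS_j(A_j)=\pi(\fS(\fM_\Lambda))=K_\Lambda$.

(3) We have $\fM_\Lambda=\bigcap_n\fS^n(\B\times\Lambda)$: the inclusion $\subset$ holds by invariance, and $\supset$ by attraction. In terms of slices,
\begin{equation}\label{slice}
\mathcal M(w)=\bigcap_{n\ge1}\ \bigcup_{|v|=n,\ v.w\in\Lambda}S_v(\B).
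\end{equation}
So $\mathcal M(w)$ depends only on the set of words $v$ with $v.w\in\Lambda$. If $\Lambda$ is sofic, it consists of the labels of the infinite paths in a finite labeled graph. The set of such words $v$ is then determined by the set of vertices from which $w$ can be read, so there are only finitely many slices. This count is the usual one for sofic shifts \cite[Theorem 3.2.10]{LM}, on which \cite{KZ} also draws. An example with infinitely many slices is given in the next section.
\qed

\section{Examples}\label{ex}

\noindent{\bf Boundedness in Theorem~\ref{one}(3).}
Let $X=\mathbb R$ and $S_0(x)=S_1(x)=x/2$. Both assumptions hold, and $\fM=\{0\}\times\Sigma$. The whole space $\fX$ is closed and satisfies $\fS(\fX)=\fX$. So $\fM$ is not the largest closed invariant set if unbounded sets are admitted.

\medskip
\noindent{\bf Infinitely many slices.}
Let $N=2$, $X=\B=\Sigma$, and $S_j(x)=j.x$. Both assumptions hold because $X$ is compact. By \eqref{slice}, $x\in\mathcal M(w)$ exactly when $x(n-1)\dots x(0).w\in\Lambda$ for all $n$. Let $\Lambda$ consist of the strings in which the number of zeros between any two successive ones is a perfect square. Then
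\[
0^i10^\infty\in\mathcal M(0^m10^\infty)\quad\Longleftrightarrow\quad i+m\text{ is a perfect square}.
\]
The set of squares is not eventually periodic, so different values of $m$ give different slices.

\end{document}
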